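\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\zs}{\mathbb{Z}}
\newcommand{\rs}{\mathbb{R}}
\newcommand{\cs}{\mathbb{C}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\cqfd}{\hfill$\Box$\par\medbreak}
\newcommand{\Proof}{\noindent{\bf Proof. }}

\newtheorem{Theorem}{Theorem}
\newtheorem{propo}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{\bf Walks on the slit plane: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A walk on the slit plane starts at the origin of $\zs^2$ and never returns to the half-line $\{(k,0),k\le0\}$. We determine the nature of the generating function of these walks for every finite set of steps, with arbitrary positive weights. It is algebraic if the steps lie in a half-plane, or if no walk can jump over the half-line. In all other cases it is not even D-finite. This proves a conjecture made by Bousquet-M\'elou in 2001.

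We then show that the same dichotomy governs the series that counts walks by their length only, and the law of the first return to the half-line. Finally, in every non-algebraic model, the series counting walks with a given endpoint is transcendental, and we list the endpoints for which it is D-finite.
\end{abstract}

\section{Introduction}

In 2000, Bousquet-M\'elou and Schaeffer~\cite{BS} counted the square lattice walks that leave the origin and never come back to the half-line $\cH=\{(k,0),k\le 0\}$, and found an algebraic generating function. Their main theorem reaches the same conclusion for any set of steps that is symmetric about the horizontal axis and changes the ordinate by at most one. Soon afterwards, Bousquet-M\'elou~\cite{BM} removed the symmetry assumption. She also found a family of models, containing $\{(\pm1,2),(\pm1,-1)\}$, whose generating function is not D-finite. This led her to a conjecture, which Rubey~\cite{R} records in essentially the following form. The {\em height\/} of a step $(i,j)$ is $j$.
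\begin{quotation}
\noindent Suppose that all four quadrants can be reached, and that the heights of the steps have gcd $1$. Then the generating function $S(x,y;t)$ of walks on the slit plane is algebraic exactly when all heights belong to $\{-1,0,1\}$.
\end{quotation}
Rubey proved this when the set of steps is a Cartesian product and no height is smaller than $-2$. For those models he also treated the length series $S(1,1;t)$, and walks ending on the horizontal axis. We know of no later progress.

In this paper we prove the conjecture, in a stronger form and for all positive weights. Let us say that a finite set $A\subset\zs^2$ {\em leaps\/} if
\begin{enumerate}
\item $A$ is not contained in a closed half-plane bounded by a line through the origin, and
\item $A$ has two steps whose heights are non-zero and differ in absolute value.
\end{enumerate}
Given the first condition, the second one says that a walk can jump over $\cH$. We show in Section~\ref{complete} that $S(x,y;t)$ is algebraic if $A$ does not leap, and is not D-finite if it does. Since $\log S$ is always D-finite~\cite{BM}, the series $S$ always satisfies an algebraic differential equation, so its place in the usual hierarchy is now known for every model.

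A series that is not D-finite may well have D-finite specializations. Section~\ref{length} shows that this never happens here: if $A$ leaps, then $S(x,y;t)$ fails to be D-finite in $t$ for {\em every\/} pair of non-zero complex numbers $x,y$. The hardest case includes the length series of walks with no drift.

Section~\ref{endpoint} deals with the series $S_{i,j}(t)$ that counts walks ending at $(i,j)$. If $A$ leaps, it is transcendental for every possible endpoint. It is known to be D-finite when $j=0$~\cite{BM}. We prove that it is D-finite at no other point, except on at most two explicit half-lines, in models with only two non-zero heights. Section~\ref{hitting} gives the corresponding result for the hitting distribution of $\cH$.

We start from the factorization of~\cite{BS,BM}, and use three further ideas that have appeared before. The search for a logarithmic term at the dominant singularity is the method of~\cite{BM,R}. Rubey's obstacle was to show that a certain constant does not vanish. In the case he needed, this constant occurs in the potential theory of one-dimensional random walks, where its positivity is known (see Uchiyama~\cite[Section~7]{U}); Lemma~\ref{positive} gives a direct proof of the more general statement that we need. Finally, the argument of Section~\ref{twoloops} is a multiplicative version of the way Pakovich, Roytvarf and Yomdin~\cite{PRY} compute the monodromy of Cauchy integrals.

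\bigskip
\noindent{\bf Notations.} We write $\bx=1/x$, $\by=1/y$ and $\ii=\sqrt{-1}$. Our generating functions are power series in $t$ whose coefficients are Laurent polynomials in $x$ and $y$, and we often omit the variable $t$. The symbols $[x^i]$, $[x^{>}]$ and $[x^{\le}]$ extract the coefficient of $x^i$, the terms with a positive exponent of $x$, and the other terms. A series is {\em D-finite\/} if it satisfies, in each of its variables, a non-trivial linear differential equation with polynomial coefficients. Algebraic series are D-finite, and D-finite series form a ring. The analytic continuations of a D-finite function of one variable, along loops with a common base point, span a finite-dimensional vector space over $\cs$.

\section{The nature of the complete generating function}\label{complete}

\subsection{Two examples}
The {\em knight model\/} has the eight steps $(\pm1,\pm2)$ and $(\pm2,\pm1)$. The {\em long north model\/} has the four steps $(\pm1,0)$, $(0,-1)$ and $(0,2)$. Both sets leap, and neither is a Cartesian product. The results below show that, in both models, the number of $n$-step walks on the slit plane satisfies no linear recurrence with polynomial coefficients. The two models will behave differently in Section~\ref{endpoint}.

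\subsection{The general result}
Let $A$ be a non-empty finite subset of $\zs^2$, and give each step $(i,j)\in A$ a weight $p_{i,j}>0$. The weight of a walk is the product of the weights of its steps. Put
\[
P(x,y)=\sum_{(i,j)\in A}p_{i,j}x^iy^j=\sum_jA_j(x)y^j,\qquad K(x,y)=1-tP(x,y).
\]
Let $S_{i,j}(t)$ be the length generating function of walks from $(0,0)$ to $(i,j)$ that have no vertex in $\cH$ except the first one. Let
\[
S_j(x;t)=\sum_iS_{i,j}(t)x^i,\qquad S(x,y;t)=\sum_jS_j(x;t)y^j .
\]
When $A$ leaps, $P$ attains a minimum on $(0,\infty)^2$. We denote this minimum by $1/t_c$.

\begin{Theorem}[The complete series]\label{main}
If $A$ does not leap, then $S(x,y;t)$ and all the series $S_{i,j}(t)$ are algebraic. If $A$ leaps, then $S(x,y;t)$ is not D-finite. More precisely, there is then no value $t\in(0,t_c)$ for which $S_0(x;t)$ is D-finite in $x$.
\end{Theorem}
The first statement is essentially contained in~\cite{BS,BM}. We include its short proof in order to cover all sets of steps and all weights.

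\subsection{Proofs}

\subsubsection{The factorization}
Let $B_j=[y^j]K^{-1}$ count unconstrained walks ending at ordinate $j$, and let $B=B_0$. These series are algebraic, being sums of residues of a rational function of $y$. Put $U=KS$. Appending a step to a walk on the slit plane shows that $1-U$ counts the walks that end at their first return to $\cH$. Hence $U\in1+t\rs[\bx][[t]]$, and $S_j=UB_j$. Since $S_0\in1+xt\rs[x][[t]]$, taking logarithms in $S_0=UB$ gives the solution found in~\cite{BM}:
\begin{equation}\label{WH}
\log S_0=[x^>]\log B,\qquad \log U=-[x^\le]\log B,\qquad S=\frac UK=\frac{S_0}{KB}.
\end{equation}

\subsubsection{Models that do not leap}
Suppose first that $A\subset\{ai+bj\ge0\}$ with $a\neq0$. If $a>0$, then $B\in\rs[x][[t]]$ and $U=1/B(0;t)$. If $a<0$, then $B\in\rs[\bx][[t]]$ and $U=1/B$. In both cases $S$ and $S_j$ are algebraic. The exponents of $x$ in $S_j$ are bounded on one side, so its coefficients $S_{i,j}$ are algebraic too.

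In the remaining cases, either all non-zero heights have the same sign, or all heights lie in $\{-1,0,1\}$ after a rescaling of the ordinates. Then $B=\delta^{-1/2}$ with $\delta=(1-tA_0)^2-4t^2A_1A_{-1}$. By the factorization lemma of~\cite{BS}, $\delta=D\Delta\bar\Delta$ for three algebraic series $D\in1+t\rs[[t]]$, $\Delta\in1+xt\rs[x][[t]]$ and $\bar\Delta\in1+\bx t\rs[\bx][[t]]$. Thus $S_0=\Delta^{-1/2}$, $U$ and $S$ are algebraic. Moreover $B_j=\alpha B+\beta$ with $\alpha,\beta\in\rs(x,t)$, so that $S_j=\alpha S_0+\beta U$. For $t$ small, integrate $S_jx^{-i-1}$ on a circle that avoids the poles of $\alpha$ and $\beta$. As $S_0$ is holomorphic inside the circle and $U$ outside, $S_{i,j}$ is a finite sum of residues of algebraic functions, and is algebraic.

\subsubsection{Normalization}\label{normal}
In all the proofs that follow, unless the contrary is stated, $A$ leaps. The lattice that it generates has a basis $(p,0),(q,d)$ with $p,d>0$. In this basis the forbidden set is again $\cH$, so we may assume that $A$ generates $\zs^2$. The function $P(e^u,e^v)$ has a positive definite Hessian and tends to infinity with $(u,v)$. After multiplying $x$, $y$ and $t$ by positive constants, we may assume that its minimum is $P(1,1)=1$, so that $t_c=1$. None of our statements is affected by these changes.

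Let $-m$ and $M$ be the smallest and largest heights. Then $m,M\ge1$, the heights have gcd $1$, and
\[
(m,M)\neq(1,1).
\]
As the origin is interior to the convex hull of $A$, some combination of all the steps, with positive integer coefficients, vanishes. Hence {\em every vector of $\zs^2$ is a sum of steps}.

\subsubsection{Two roots of the kernel}
For $x>0$, let $\mu(x)=\min_{y>0}P(x,y)$. By strict convexity we can write
\[
\mu(x)=1+w^2,\qquad P(x,y)=\mu(x)+\xi^2,
\]
where $x=X(w)$ and $y=Y(x,\xi)$ are real analytic, and are increasing diffeomorphisms from $\rs$ to $(0,\infty)$ as functions of $w$ and $\xi$ respectively. For $0<t\le1$, put
\[
\eps=\sqrt{1/t-1},\qquad x_\pm=X(\pm\eps),\qquad s=\sqrt{1/t-\mu(x)}=\sqrt{\eps^2-w^2}.
\]
Let $\Omega=\{(x,t):0<t<1,\ x_-<x<x_+\}$ and $\bar\Omega=\{(x,t):0<t\le1,\ x_-\le x\le x_+\}$. For $t<1$, the series $B_j$ converge absolutely when $x_-<|x|<x_+$. By comparison, $S_0$ converges for $|x|<x_+$, and $U$ for $|x|>x_-$.

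For $(x,t)\in\bar\Omega$, the positive roots of $K(x,\cdot)$ are $y_\pm=Y(x,\pm s)$. The annulus $y_-\le|y|\le y_+$ contains no other root. Indeed, a root there satisfies $1=tP(x,y)\le tP(x,|y|)\le1$, so $y^k>0$ for every height $k$, and $y>0$. Define
\[
R_j^\pm(x,t)=\frac1{2\pi\ii}\oint\frac{dy}{y^{j+1}K(x,y)},\qquad R^\pm=R_0^\pm,
\]
where the circle has radius slightly less than $y_-$ for $R_j^-$, and slightly more than $y_+$ for $R_j^+$. These functions are holomorphic near $\bar\Omega$. On $\Omega$, the same integral over a circle within the annulus is $B_j$. The residue theorem gives, for both signs,
\begin{equation}\label{res}
B_j=\rho_\pm y_\pm^{-j}+R_j^\pm,\qquad
\rho_\pm=\frac1{|ty_\pm P_y(x,y_\pm)|}=\frac{h(x,\pm s)}{ts},
\end{equation}
where $h=Y_\xi/(2Y)>0$. The central object of this paper is the algebraic function
\begin{equation}\label{phi}
\varphi=\frac{\rho_-+\rho_+}{B}-1=1-\frac{R^-+R^+}{B}.
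\end{equation}
Changing the sign of $s$ turns $B=\rho_-+R^-$ into $-\rho_++R^-$. In other words,
\begin{equation}\label{flip}
s\mapsto-s\quad\hbox{sends}\quad B\mapsto-\varphi B\quad\hbox{and}\quad\varphi\mapsto1/\varphi .
\end{equation}

\subsubsection{A positivity lemma}
\begin{Lemma}\label{positive}
On $\bar\Omega$ we have $R^\pm\ge0$. Moreover $R^->0$ if $m\ge2$, and $R^+>0$ if $M\ge2$. Consequently $-1<\varphi<1$ on $\Omega$, while $\varphi\to1$ as $x\to x_\pm$.
\end{Lemma}
\Proof By symmetry it is enough to study $R^-$. The numbers $q_k=tA_k(x)y_-^k$ form a probability distribution on $\zs$ with mean at most $0$. Consider the random walk with these increments. If $(x,t)\in\Omega$, its expected number of visits to $j$, starting from $0$, is $G(j)=B_jy_-^j$. Thus $G(j)\le G(0)$ and $G(j)=\mathbf 1_{j=0}+\sum_kq_kG(j-k)$. By~\eqref{res}, the function
\[
a(j):=R^--R^-_{-j}\,y_-^{-j}
\]
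equals $G(0)-G(-j)$. Hence
\[
a\ge0,\qquad a(0)=0,\qquad \sum_kq_ka(j+k)=a(j)+\mathbf 1_{j=0}.
\]
By continuity these relations hold on all of $\bar\Omega$. The integral defining $R^-_{-j}$ shows that $a(j)\to R^-$ as $j\to+\infty$. Therefore $R^-\ge0$.

Now let $m\ge2$. The relation at $j=0$ provides some $l\ne0$ with $a(l)>0$. From any positive site, the walk can reach $l$ without visiting $0$. Indeed, it can climb as high as it likes, and far from $0$ it can move freely, because every integer is a sum of heights. If $l>0$, it descends to $l$ by steps $-m$. If $l<0$, it descends by steps $-m$ through sites congruent to $1$ modulo $m$, adjusts its position far below $0$, and climbs to $l$ by steps $M$.

As $a$ is non-negative and harmonic off $0$, it follows that $a(1),\dots,a(m)$ are positive. The walk started at $j\ge1$ almost surely enters $\{1,\dots,m\}$, and does so before visiting $0$. Optional stopping for a non-negative martingale gives $a(j)\ge\min(a(1),\dots,a(m))$. Letting $j\to\infty$, we obtain $R^->0$.

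The last statement follows from~\eqref{phi}, since $\rho_\pm>0$ and $B\to\infty$ as $s\to0$.\cqfd

\subsubsection{End of the proof of Theorem~\ref{main}}\label{twoloops}
Fix $t\in(0,1)$. Let $\ell_\pm$ be the loop that starts at $x=1$, follows the real axis, turns once closely around $x_\pm$, and comes back. Formula~\eqref{res} continues $B$ and $\varphi$ along both loops, and each loop changes the sign of $s$. The function $S_0$ is holomorphic for $|x|<x_+$, so it is unchanged by $\ell_-$. Likewise $U$ is unchanged by $\ell_+$. Since $S_0=UB$, we deduce from~\eqref{flip} that
\[
\ell_-:\ (S_0,\varphi)\mapsto(S_0,1/\varphi),\qquad
\ell_+:\ (S_0,\varphi)\mapsto(-\varphi S_0,1/\varphi).
\]
Following $\ell_-$ and then $\ell_+$ thus preserves $\varphi$ and multiplies $S_0$ by $-\varphi$. So all the functions $(-\varphi)^nS_0$ are continuations of $S_0$. By Lemma~\ref{positive}, $\varphi$ is not constant, and these functions are linearly independent over $\cs$. Hence $S_0(x;t)$ is not D-finite in $x$.

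If $S$ were D-finite, then $S_0=KBS$ would satisfy a linear differential equation in $x$ with coefficients in $\cs[x,t]$. Giving $t$ a generic small value would contradict what we have just proved.\cqfd

\section{Walks counted by their length}\label{length}

\subsection{The result}
\begin{Theorem}[Specializations]\label{special}
Let $x$ and $y$ be non-zero complex numbers. The one-variable series $S(x,y;t)$ is algebraic if $A$ does not leap, and is not D-finite if $A$ leaps. This holds in particular for the length generating function $S(1,1;t)$.
\end{Theorem}
The algebraic case follows from Theorem~\ref{main}. For the other case we keep the normalization of Section~\ref{normal}. A local study at $t=1$ is enough when $x\ne1$. When $x=1$, the leading logarithmic term has no obvious sign, and we shall have to follow its coefficient all the way to $t=0$.

\subsection{Proofs}

\subsubsection{The singularity at $t=1$}
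On the torus $|x|=|y|=1$ we have $|P|\le1$, and $P=1$ only at $(1,1)$. Hence $B(z,t)$ is holomorphic near each point $(z,t)\ne(1,1)$ with $|z|=1$ and $0\le t\le1$, and $\Re B\ge1/2$ at these points. For $t<1$, Eq.~\eqref{WH} reads
\begin{equation}\label{cauchy}
E(x,t):=\frac1{2\pi\ii}\oint_{|z|=1}\log B(z,t)\,\frac{x\,dz}{z(z-x)}
=\begin{cases}\log S_0(x;t)&\hbox{if }|x|<1,\\ \log U(x;t)&\hbox{if }|x|>1.\end{cases}
\end{equation}
On the unit circle, $E$ will stand for either boundary value.

By~\eqref{res}, $sB$ is a holomorphic function of $(w,s)$ near $(0,0)$, where it takes the value $h(1,0)>0$. Let us split its logarithm into even and odd parts in $s$. Using~\eqref{flip}, we obtain
\begin{equation}\label{local}
\log B=-\log s+f_0(w,\eps^2)+s\,f_1(w,\eps^2),\qquad \log\varphi=-2s\,f_1(w,\eps^2),
\end{equation}
with $f_0$ and $f_1$ holomorphic near $(0,0)$. By~\eqref{phi} and Lemma~\ref{positive},
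\[
\gamma:=f_1(0,0)=\frac{R^-(1,1)+R^+(1,1)}{2h(1,0)}>0 .
\]
We also put $\kappa=X'(0)/2>0$.

\begin{Lemma}\label{integrals}
Let $f$ be holomorphic near $(0,0)$, and let $\delta>0$ be small. There exist functions $G_1$ and $G_2$, holomorphic at $0$, such that $G_1'(0)=2\pi f(0,0)$ and, for small $\eps>0$,
\begin{align*}
\int_{-\delta}^\delta f(\ii\theta,\eps^2)\log(\eps^2+\theta^2)\,d\theta&=G_1(\eps),\\
\int_{-\delta}^\delta f(\ii\theta,\eps^2)\sqrt{\eps^2+\theta^2}\,d\theta
&=G_2(\eps^2)-\frac{2\log\eps}\pi\int_{-\eps}^\eps f(w,\eps^2)\sqrt{\eps^2-w^2}\,dw .
\end{align*}
If $f$ ranges over a bounded family on a fixed polydisc, then $G_1$ and $G_2$ are uniformly bounded on a fixed disc.
\end{Lemma}
\Proof We may assume that $f$ is even in its first variable. Write $g(\theta^2)=\theta\int_0^\theta f(\ii u,\eps^2)\,du$. After an integration by parts, the first integral is
\[
\frac{2g(\delta^2)}\delta\log(\eps^2+\delta^2)
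-2\int_{-\delta}^\delta\frac{g(\theta^2)-g(-\eps^2)}{\theta^2+\eps^2}\,d\theta
-\frac{2g(-\eps^2)}\eps\Big(\pi-2\arctan\frac\eps\delta\Big).
\]
The first two terms are holomorphic in $\eps^2$. The third is holomorphic in $\eps$, and equals $2\pi f(0,0)\eps+O(\eps^2)$.

In the second integral, put $\zeta=\theta+\sqrt{\eps^2+\theta^2}$ and $\zeta_0=\delta+\sqrt{\eps^2+\delta^2}$. It becomes
\[
\int_{\eps^2/\zeta_0}^{\zeta_0}F\Big(\zeta,\frac{\eps^2}\zeta\Big)\frac{d\zeta}\zeta,\qquad
F(\zeta,\zeta')=\frac{(\zeta+\zeta')^2}4\,f\Big(\ii\,\frac{\zeta-\zeta'}2,\zeta\zeta'\Big)=\sum_{k,l\ge0}F_{k,l}\,\zeta^k\zeta'^{\,l}.
\]
We integrate term by term. For $k\neq l$, the monomial $\zeta^k\zeta'^{\,l}$ gives $(\eps^{2l}\zeta_0^{k-l}-\eps^{2k}\zeta_0^{l-k})/(k-l)$. This is holomorphic in $\eps^2$ and bounded by $2|\zeta_0|^{k+l}$, so these terms have a holomorphic sum. The others give $2(\log\zeta_0-\log\eps)\sum_kF_{k,k}\eps^{2k}$. The last sum is the mean value of $F(\eps e^{\ii\psi},\eps e^{-\ii\psi})$ over $\psi$, which is $\frac1\pi\int_{-\eps}^\eps f(w,\eps^2)\sqrt{\eps^2-w^2}\,dw$. All these bounds are uniform in $f$.\cqfd

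\begin{propo}\label{structure}
Let $r>0$. For $|x-1|\ge r$ and small $\eps>0$,
\begin{equation}\label{E}
E(x,t)=\Theta(x,\eps)+\Pi(x,\eps)\log\eps,\qquad
\Pi(x,\eps)=\frac1{2\pi^2}\int_{x_-}^{x_+}\log\varphi(z,t)\,\frac{x\,dz}{z(z-x)} .
\end{equation}
The functions $\Theta$ and $\Pi$ are holomorphic and bounded on a disc $|\eps|<\eps_0$, uniformly in $x$, and
\begin{equation}\label{first}
\Theta(x,\eps)=\Theta(x,0)-\kappa\eps\,\frac x{1-x}+O(\eps^2),\qquad
\Pi(x,\eps)=-\frac{\kappa\gamma}\pi\,\eps^2\,\frac x{1-x}+O(\eps^4).
\end{equation}
For $x=1$, Eq.~\eqref{E} holds with $E$ replaced by $\log\big(S_0(1;t)/\sqrt{B(1;t)}\big)$ and the integral taken as a principal value. Again $\Theta$ and $\Pi$ are holomorphic at $\eps=0$, and $\Pi=O(\eps^2)$.
\end{propo}
\Proof Take the principal branch of $s=\sqrt{\eps^2-w^2}$. Then~\eqref{local} continues $\log B$ to a fixed small disc in the $w$-plane, slit along the real points with $|w|\ge\eps$. The unit circle crosses this disc tangentially to the imaginary axis. Staying within $|z-1|<r/2$, we deform it into a contour that contains the segment $w=\ii\theta$, $|\theta|\le\delta$, and meets the real $w$-axis nowhere else.

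Off the segment, $\log B$ is holomorphic in $(z,\eps^2)$. So this part of the contour contributes a holomorphic function of $\eps^2$. It is uniformly bounded, because the contour can be pushed away from $x$ when $|x|$ is close to $1$. The segment contributes
\[
\frac1{2\pi}\int_{-\delta}^\delta\Big(-\frac12\log(\eps^2+\theta^2)+f_0+f_1\sqrt{\eps^2+\theta^2}\Big)k(\ii\theta)\,d\theta,
\qquad k(w)=\frac{xX'(w)}{X(w)(X(w)-x)} .
\]
As $k(0)=2\kappa x/(1-x)$, Lemma~\ref{integrals} and~\eqref{local} give~\eqref{E} and~\eqref{first}.

For $x=1$, the Plemelj formula says that $\log S_0-\frac12\log B$ is the principal value of the integral~\eqref{cauchy}. The functions $k$, $f_0k$ and $f_1k$ now have at most a simple pole at $w=0$. Their polar parts are odd, so they contribute nothing to the principal values on $[-\ii\delta,\ii\delta]$ or on $[-\eps,\eps]$. We subtract them and argue as before.\cqfd

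\subsubsection{Powers of the logarithm}
\begin{Lemma}\label{logs}
Let $F=\sum_{k\ge0}F_k(\eps)(\log\eps)^k/k!$, where the $F_k$ are holomorphic on a common disc and $|F_k|\le C^{k+1}|\eps|^k$. If $F$ is a D-finite function of $t=1/(1+\eps^2)$, then $F_k=0$ for all large $k$. If $F$ is algebraic, then $F_k=0$ for all $k\ge1$.
\end{Lemma}
\Proof After $n$ turns around $\eps=0$, the function $F$ has the asymptotic expansion $\sum_N\eps^NQ_N(\log\eps+2\pi\ii n)$, where $Q_N(L)=\sum_{k\le N}([\eps^N]F_k)L^k/k!$. If $F$ is D-finite, these continuations satisfy a non-trivial linear relation, with constant coefficients $c_0,\dots,c_d$. Hence $\sum_nc_nQ_N(L+2\pi\ii n)=0$ for every $N$. This forces $\deg Q_N$ to be less than the multiplicity of $1$ as a root of $\sum c_nT^n$. If $F$ is algebraic, this polynomial can be taken of the form $T^d-1$.\cqfd

In particular, $\exp(\Theta+\Pi\log\eps)$ is not D-finite unless $\Pi(x,\cdot)$ vanishes identically. By~\eqref{WH}, the series $S$, $S_0$ and $U$ differ by non-zero algebraic factors. So~\eqref{first} proves Theorem~\ref{special} for $x\neq1$.

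\subsubsection{The roots for small $t$}\label{small}
Put $\tau=t^{1/(mM)}$ and $T=(tA_{-m}(x))^{1/m}$. The root $y_-$ solves $y=T\,(y^mP/A_{-m})^{1/m}$. Hence $y_-/T$ is a convergent power series, with constant term $1$, in the quantities $T^{k+m}A_k/A_{-m}$ for $-m<k\le M$. Lagrange inversion gives
\begin{equation}\label{lagrange}
\log y_-=\log T+\sum_{n\ge1}\frac{T^n}n\,[y^n]\Big(\frac{y^mP(x,y)}{A_{-m}(x)}\Big)^{n/m}.
\end{equation}
The symmetric statements hold for $1/y_+$. Differentiating $tP(x,y_\pm)=1$ gives
\begin{equation}\label{rho}
\rho_-=t\,\partial_t\log y_-,\qquad \rho_+=-t\,\partial_t\log y_+ .
\end{equation}
It follows that $\rho_\pm$ and $\varphi$ are holomorphic in $(x,\tau)$ near $(0,\infty)\times\{0\}$. At $\tau=0$ we have $\rho_-=1/m$, $\rho_+=1/M$, $B=1$ and
\[
\varphi=\varphi_0:=\frac1m+\frac1M-1\in(-1,1).
\]
Moreover, if $\eta>0$ is small enough, then $\varphi\to\varphi_0$ {\em uniformly for\/} $t^\eta\le x\le1$ as $t\to0$. Indeed, each non-zero $A_k(x)$ then lies between $t^{C\eta}$ and $t^{-C\eta}$, with $C$ independent of $\eta$. So $tP(x,1)$, the quantities $T^{k+m}A_k/A_{-m}$ and their counterparts for $y_+$ all tend to $0$ uniformly.

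\subsubsection{The case $x=1$}
We use the variable $g=1-1/z$. It ranges over an interval $(g_-,g_+)$ with $g_-<0<g_+<1$. For $0<t<1$, define
\[
I(t)=\pv\int_{x_-}^{x_+}\log|\varphi(z,t)|\,\frac{dz}{z(z-1)}=\pv\int_{g_-}^{g_+}\log|\varphi|\,\frac{dg}g .
\]
Near $t=1$ we have $\varphi>0$ and $I(t)=2\pi^2\Pi(1,\eps)$. We must show that $I$ does not vanish identically there. The difficulty is that $\varphi$ may acquire zeros as $t$ decreases, so that $I$ need not be analytic on $(0,1)$. We begin with three remarks.

\medskip
\noindent(a) Being algebraic, $\varphi$ satisfies an equation $\sum_kN_k(g,t)\varphi^k=0$, where the $N_k$ are real polynomials and $N_0\ne0$. Its zeros are zeros of $N_0$. As $|\varphi|<1$, we have $|N_0|\le C|\varphi|$ on the part of $\Omega$ where $g>0$.

\medskip
\noindent(b) For $c<0<d$, let $J(\zeta)=\pv\int_c^d\log|g-\zeta|\,dg/g$. There is a function $L$, holomorphic on the plane slit along $(-\infty,c]\cup[d,\infty)$ and real on $(c,d)$, such that
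\begin{equation}\label{J}
J(\zeta)=\Re L(\zeta)+\pi|\arg\zeta|
\end{equation}
for all $\zeta\ne0$ in this slit plane, with $|\arg\zeta|\le\pi$. Indeed, for $\Im\zeta>0$, partial fractions give
\[
\frac d{d\zeta}\;\pv\int_c^d\log(g-\zeta)\,\frac{dg}g=\frac{\log(1-\zeta/c)-\log(1-\zeta/d)}\zeta-\frac{\ii\pi}\zeta .
\]
We take for $L$ a suitable primitive of the first term, and extend~\eqref{J} by conjugation and continuity.

\medskip
\noindent(c) Let $\Phi(g,u)$ be holomorphic near $[c,d]\times\{u_0\}$, with $u_0$ real, and non-zero at $(c,u_0)$ and $(d,u_0)$. By the Weierstrass preparation theorem, $\Phi$ is the product of a non-vanishing function and a polynomial $\prod_l(g-\zeta_l(u))$ with holomorphic coefficients, where $\zeta_l(u_0)\in(c,d)$. The sum $\sum_lL(\zeta_l(u))$ is holomorphic. So for real $u\ne u_0$ close to $u_0$,
\begin{equation}\label{prep}
\pv\int_c^d\log|\Phi(g,u)|\,\frac{dg}g=I_0(u)+\pi{\sum_l}'\,|\arg\zeta_l(u)|,
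\end{equation}
where $I_0$ is analytic at $u_0$, and the sum omits the roots that vanish identically. In particular this integral is bounded near $u_0$.

\begin{Lemma}\label{bounded}
If $I(t)=0$ for all $t$ close to $1$, then $I(t)$ has a finite limit as $t\to0$.
\end{Lemma}
\Proof Let $t_0\in(0,1)$. Since $\varphi\to1$ at $g_\pm$, we can choose $c<0<d$ in $(g_-,g_+)$ such that $\varphi>0$ outside $(c,d)$ for $t$ near $t_0$. The integrals over $(g_-,c)$ and $(d,g_+)$ are analytic at $t_0$, as one sees by taking $s$ as the variable of integration. By~\eqref{prep},
\[
I(t)=I_0(t)+\pi{\sum_l}'\,|\arg\zeta_l(t)|
\]
with $I_0$ analytic at $t_0$. The $\zeta_l(t)$ are roots of $N_0(\cdot,t)$.

For all but finitely many $t_0$, the square-free part of $gN_0$ has only simple roots at $t=t_0$. For such a value the $\zeta_l(t)$ remain real, and each of them either vanishes identically or keeps a constant sign. The above formula then also holds at $t_0$, and $I$ is analytic there. So finitely many points cut $(0,1)$ into intervals on which $I$ is analytic.

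Let $t_0$ be one of these points. On each side of $t_0$, the function $e^{\ii|\arg\zeta_l|}=(\zeta_l/|\zeta_l|)^{\pm1}$ is algebraic in $t$. Hence $e^{\ii I/\pi}$ is algebraic on a given side of $t_0$ if and only if $e^{\ii I_0/\pi}$ is algebraic, and this condition does not depend on the side. By assumption $e^{\ii I/\pi}$ is algebraic on the last interval. It is therefore algebraic on each interval, including the first. An algebraic function of modulus $1$ has a limit at $0$. Since $I$ is continuous on the first interval, it has a finite limit too.\cqfd

\begin{Lemma}\label{unbounded}
As $t\to0$, we have $\liminf I(t)/|\log t|>0$.
\end{Lemma}
\Proof Write $\varphi=\tau^n\Phi(g,\tau)$ with $\Phi(\cdot,0)\not\equiv0$. Note that $n=0$ if $\varphi_0\ne0$. Fix $c<0<d<1$, not zeros of $\Phi(\cdot,0)$. Split $I$ into the integrals $I_1,I_2,I_3$ over $(g_-,c)$, $(c,d)$ and $(d,g_+)$.

The integrand of $I_1$ is positive, because $|\varphi|<1$ and $g<0$. Keeping only the range $z\ge t^\eta$, where $\varphi\to\varphi_0$ uniformly, we get
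\[
\liminf I_1/|\log t|\ \ge\ \eta\log(1/|\varphi_0|)\in(0,+\infty].
\]
By remark (c), $I_2=n\log(d/|c|)\log\tau+O(1)$. Finally, write $N_0=t^pN$ with $N(\cdot,0)\not\equiv0$. By Weierstrass preparation, $\int_d^1\big|\log|N(g,t)|\big|\,dg$ stays bounded as $t\to0$. Remark (a) then gives
\[
I_3\ \ge\ -p\log(1/d)\,|\log t|-O(1).
\]
If $\varphi_0=0$, then $I_1$ dominates. Otherwise $I_2$ is bounded, and it suffices to take $d$ close enough to $1$.\cqfd

Lemmas~\ref{bounded} and~\ref{unbounded} show that $\Pi(1,\cdot)\not\equiv0$. By Lemma~\ref{logs}, the series $S_0(1;t)/\sqrt{B(1;t)}$ is not D-finite. This ends the proof of Theorem~\ref{special}.\cqfd

\section{Walks with a given endpoint}\label{endpoint}

\subsection{The two examples again}
For the knight, $S_{i,j}(t)$ is transcendental at every point outside $\cH$, and it is D-finite only when $j=0$. In the long north model it is again always transcendental. But now, for $i\ge1$,
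\[
S_{i,1}=2S_{i,-2}=\frac2{3t}\big(S_{i,0}-tS_{i-1,0}-tS_{i+1,0}\big),
\]
and $S_{i,j}$ is D-finite precisely on the three half-lines $i\ge1$, $j\in\{-2,0,1\}$. For instance $S_{1,1}$ is D-finite, while $S_{0,1}$ and $S_{1,-1}$ are not. These facts follow from the next theorem and from Eq.~\eqref{twoheights} below.

\subsection{The general case}
\begin{Theorem}[Given endpoint]\label{point}
Assume that $A$ leaps, and let $(i,j)\notin\cH$ be a point of the lattice generated by $A$. Then $S_{i,j}(t)$ is transcendental. As $\eps=\sqrt{t_c/t-1}$ tends to $0$,
\begin{equation}\label{expansion}
S_{i,j}(t)=S_{i,j}(t_c)-\kappa_{i,j}\Big(\eps+\frac\gamma\pi\,\eps^2\log\eps\Big)+O(\eps^2),
\end{equation}
where $\kappa_{i,j}>0$, and $\gamma>0$ does not depend on $(i,j)$.

The series $S_{i,j}(t)$ is D-finite if and only if either $j=0$, or the following three conditions hold:
\begin{itemize}
\item the non-zero heights of the steps take only two values;
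\item exactly one step, say $(k,-j)$, has height $-j$;
\item $i+k>0$.
\end{itemize}
\end{Theorem}

\subsection{Proofs}

\subsubsection{A contour that is not pinched}
The statement is invariant under the normalization of Section~\ref{normal}, which we adopt again. For small heights, the extraction of coefficients in~\cite{BS} rests on writing $S_j$ as a combination of $S_0$ and $U$ with rational coefficients. A local version of this decomposition always exists. On $\Omega$, put
\begin{equation}\label{alpha}
\alpha=\frac{\rho_-y_-^{-j}+\rho_+y_+^{-j}}{\rho_-+\rho_+},\qquad
\beta=B_j-\alpha B=\frac12\sum_\pm\big(R_j^\pm-\alpha R^\pm\big).
\end{equation}
By~\eqref{res}, $\alpha$ is holomorphic and even in $s$. So $\alpha$ and $\beta$ are holomorphic in $(x,t)$ near $\bar\Omega$, and
\[
S_j=\alpha S_0+\beta U .
\]
Choose $r<1/2$ such that $\alpha$ and $\beta$ are holomorphic for $|x-1|<2r$ and $t$ near $1$. Let $W=\{|z-1|\ge r\}\cup\{\infty\}$, and let $\Gamma_0$ be the part of the unit circle that lies in $W$. Let $\Gamma_1$ and $\Gamma_2$ be the arcs of $|z-1|=r$ that lie inside and outside the unit circle, both oriented upwards. For $f$ holomorphic near $W$, define
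\[
\Lambda_t(f)=\frac1{2\pi\ii}\left(\int_{\Gamma_0}\frac{B_j}B\,S_0f\,\frac{dz}{z^{i+1}}
+\int_{\Gamma_1}\alpha S_0f\,\frac{dz}{z^{i+1}}+\int_{\Gamma_2}\beta Uf\,\frac{dz}{z^{i+1}}\right).
\]
As $S_0$ is holomorphic inside the unit circle and $U$ outside, Cauchy's theorem gives $S_{i,j}(t)=\Lambda_t(1)$ for $t<1$ close to $1$. Proposition~\ref{structure} applies on all three arcs, and the factors $B_j/B$, $\alpha$, $\beta$ are holomorphic in $\eps^2$ on their respective arcs. Therefore
\begin{equation}\label{Fk}
S_{i,j}(t)=\sum_{k\ge0}F_k(\eps)\frac{(\log\eps)^k}{k!},
\end{equation}
where $F_k$ is obtained from $\Lambda_t(1)$ by replacing $S_0$ and $U$ with $e^\Theta\Pi^k$. The $F_k$ satisfy the assumptions of Lemma~\ref{logs}.

\subsubsection{Transcendence}
The same function $x/(1-x)$ occurs in both expansions~\eqref{first}. This gives~\eqref{expansion} for some constant $\kappa_{i,j}$, which is non-negative because $S_{i,j}$ increases with $t$. Since $S_{1,0}=[x]\log S_0$, we have $\kappa_{1,0}=\kappa>0$, and so $S_{1,0}'(t)\to\infty$ as $t\to1$.

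There is a walk from $(1,0)$ to $(i,j)$ that avoids $\cH$. It first climbs by steps of height $M$. It then moves freely at a large distance from $\cH$, which is possible since every vector is a sum of steps. It ends with a long run of steps of height $-m$ if $j\ge0$, or of height $M$ if $j<0$. Thus $S_{i,j}$ dominates $ct^nS_{1,0}$ coefficientwise, for some $c>0$ and $n\ge0$. Hence $S_{i,j}'(t)\to\infty$, and $\kappa_{i,j}>0$. In particular $F_1\ne0$, and $S_{i,j}$ is transcendental by Lemma~\ref{logs}.

\subsubsection{The D-finite cases}
For $j=0$ the argument is that of~\cite{BM}. The series $\log B$ is D-finite. So are the series $[x^l]\log B$, because diagonals of D-finite series are D-finite~\cite{L}. By~\eqref{WH}, $S_{i,0}$ is a polynomial in these series.

Now assume that $-m$ and $M$ are the only non-zero heights. By symmetry we may take $j=m$. We have
\begin{equation}\label{euler}
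MK-y\,\partial_yK=M(1-tA_0)-(m+M)\,tA_{-m}\,y^{-m}.
\end{equation}
Divide by $K$, extract the coefficient of $y^0$, and multiply by $U$. As $y\,\partial_y\log K$ has no constant term, this gives
\begin{equation}\label{twoheights}
(m+M)\,tA_{-m}\,S_m=M\big((1-tA_0)S_0-U\big).
\end{equation}
Suppose that $A_{-m}$ is a constant multiple of $x^k$ and that $i+k>0$. Then $U$ does not contribute to the coefficient of $x^{i+k}$. So $S_{i,m}$ is a linear combination over $\rs(t)$ of finitely many series $S_{l,0}$, and is D-finite.

For later use, note that $y\,\partial_yK=\mp1/\rho_\pm$ at $y=y_\pm$. Evaluate~\eqref{euler} at these two roots, multiply by $\rho_\pm$, and add. This shows that, with two non-zero heights and $j=m$,
\begin{equation}\label{alpham}
\alpha=\frac{M(1-tA_0)}{(m+M)\,tA_{-m}} .
\end{equation}

\subsubsection{A one-dimensional lemma}
By Section~\ref{small}, $\alpha$ is a Laurent series in $\tau=t^{1/(mM)}$. In~\eqref{alpham} the fractional powers of $t$ have cancelled. We now show that this happens in no other situation.

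\begin{Lemma}\label{puiseux}
Let $j>0$. If $\alpha(1,t)$ is a Laurent series in $t$, then $j=m$, and $-m$ and $M$ are the only non-zero heights.
\end{Lemma}
\Proof We set $x=1$ and write
\begin{equation}\label{three}
\log\alpha=-j\log y_-+\log\frac{\rho_-}{\rho_-+\rho_+}+\log\Big(1+\frac{\rho_+}{\rho_-}\Big(\frac{y_-}{y_+}\Big)^j\Big).
\end{equation}
As $\alpha$ is of order $t^{-j/m}$, the integer $m$ divides $j$, and in particular $j\ge m$. Moreover, no fractional power of $t$ occurs in $\log\alpha$.

Let $e_-$ and $e_+$ be the least non-integer exponents of $t$ in $\log y_-$ and in $-\log y_+$, or $\infty$ if there is none. If $m=1$, then $e_-=\infty$. If $m\ge2$, let $l$ be the lowest height not divisible by $m$. By~\eqref{lagrange}, $e_-=(m+l)/m$, and the corresponding coefficient is positive. Together with the symmetric statement, this gives:
\begin{itemize}
\item if $m\ge2$, then $e_-\le(m+M)/m$, with equality only if $m$ divides all heights other than $M$;
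\item if $M\ge2$, then $e_+\le(m+M)/M$, with equality only if $M$ divides all heights other than $-m$.
\end{itemize}
Let $e=\min(e_-,e_+)$, which is finite. Let $c_-$ and $c_+$ be the coefficients of $t^e$ in $\log y_-$ and $-\log y_+$. They are non-negative and not both zero. All smaller exponents are integers, so by~\eqref{rho} the coefficient of $t^e$ in the sum of the first two terms of~\eqref{three} is
\begin{equation}\label{coef}
-c_-\Big(j-\frac{e\,m^2}{m+M}\Big)-c_+\,\frac{e\,mM}{m+M}.
\end{equation}
If $c_->0$, then $e=e_-\le(m+M)/m$, and the bracket is non-negative. So~\eqref{coef} is negative unless
\[
\hbox{(i)}\qquad j=m\quad\hbox{and}\quad e=e_-=(m+M)/m .
\]
The third term of~\eqref{three} has order $t^\nu$, where $\nu=j/m+j/M$. If $\nu$ is an integer, its non-integer exponents are at least $\nu+e$. If not, then $M\ge2$ and $\nu\ge(m+M)/M\ge e_+\ge e$. So this term does not contain $t^e$ unless
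\[
\hbox{(ii)}\qquad j=m\quad\hbox{and}\quad e=e_+=(m+M)/M .
\]
Hence (i) or (ii) holds. In case (i) we have $M\le m$: this is clear if $M=1$, and follows from $e\le e_+\le(m+M)/M$ otherwise. The heights strictly between $-m$ and $M$ are multiples of $m$, and are therefore zero. Case (ii) is symmetric.\cqfd

\subsubsection{End of the proof of Theorem~\ref{point}}
Assume that $S_{i,j}$ is D-finite and that $j\ne0$. By symmetry, let $j>0$.

\medskip
\noindent{\em Step 1: $\Lambda_t(f)$ depends only on a jet of $f$ at $0$.} By Lemma~\ref{logs}, there is $n\ge1$ such that $F_k=0$ in~\eqref{Fk} for all $k\ge n$. For these values of $k$,
\[
\Lambda_t(\Pi^k)=\sum_{l\ge0}F_{k+l}(\eps)\frac{(\log\eps)^l}{l!}=0 .
\]
In the coordinate $v=z/(1-z)$, the set $W$ is a closed disc. By~\eqref{first}, applied with $r/2$, a constant multiple of $\Pi/\eps^2$ equals $v+O(\eps^2)$ on a larger disc. So for small $\eps>0$, the function $\Pi(\cdot,\eps)$ is injective near $W$, and maps $W$ onto a closed Jordan domain. It vanishes at $z=0$.

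Let $f$ be holomorphic near $W$, with a zero of order at least $n$ at $0$. By Runge's theorem, $f/\Pi^n$ is a uniform limit on $W$ of polynomials in $\Pi$. Hence $\Lambda_t(f)=0$.

\medskip
\noindent{\em Step 2: an identity for $\alpha S_0$.} Take $|x|<1$ with $|x-1|<r$, and $f(z)=z/(z-x)$. Near $z=0$ we have $f=-\sum_{l\ge1}z^l\bx^l$. By Step~1, $\Lambda_t(f)$ is a polynomial in $\bx$, of degree less than $n$ and with no constant term. Now move $\Gamma_1$ and $\Gamma_2$ back to the unit circle. The arc $\Gamma_1$ crosses the pole $z=x$, so
\[
\Lambda_t(f)+x^{-i}\alpha(x,t)S_0(x;t)=\frac1{2\pi\ii}\oint_{|z|=1}\frac{S_j(z;t)\,dz}{z^i(z-x)}=x^{-i}\sum_{l\ge i}S_{l,j}(t)x^l .
\]
Therefore, for $t<1$ close to $1$,
\begin{equation}\label{key}
Q:=\alpha S_0-\sum_{l\ge i}S_{l,j}(t)x^l\quad\hbox{is a linear combination of }x^{i-n},\dots,x^{i-1}.
\end{equation}
This amounts to the vanishing of all Taylor coefficients of $\partial_x^n(x^{n-i}Q)$ at $x=1$. These coefficients are analytic in $t\in(0,1)$, and meromorphic in $\tau$ at $0$. So~\eqref{key} holds for all $t\in(0,1)$, and for all small complex $\tau\ne0$.

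\medskip
\noindent{\em Step 3: there are only two non-zero heights.} Let $\tilde\alpha$ be obtained from $\alpha$ by multiplying $\tau$ by $e^{2\pi\ii/(mM)}$. This leaves $t$ unchanged. By~\eqref{key}, $(\alpha-\tilde\alpha)S_0$ is a Laurent polynomial in $x$. For fixed small $t>0$, the functions $\alpha$ and $\tilde\alpha$ are algebraic in $x$, while $S_0$ is not, by Theorem~\ref{main}. Hence $\alpha=\tilde\alpha$, which means that $\alpha$ is a Laurent series in $t$. By Lemma~\ref{puiseux}, there are only two non-zero heights, and $j=m$.

\medskip
\noindent{\em Step 4: the last two conditions.} The function $\alpha$ is now given by~\eqref{alpham}. By~\eqref{key}, $\alpha S_0$ is holomorphic for $0<|x|<x_+$. As $t\to0$, we have $x_+\to\infty$ and $(1-tA_0)S_0\to1$ at each $x\ne0$. So $A_{-m}$ has no non-zero root, and there is a single step $(k,-m)$ of height $-m$. By~\eqref{twoheights},
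\[
Q=\sum_{l<i}S_{l,m}(t)x^l+\frac{M\,x^{-k}\,U}{(m+M)\,t\,p_{k,-m}} .
\]
For small $t$, the last term has a non-zero coefficient of $x^{-k}$. Since all exponents in $Q$ are less than $i$, we must have $-k<i$.\cqfd

\medskip
\noindent{\bf Remark.} The complete series always satisfies an algebraic differential equation. We do not know when this is true of the series $S_{i,j}$ that are not D-finite.

\section{The first return to the half-line}\label{hitting}
Suppose that the weights add up to $1$, so that they define a random walk started at the origin. Let $\pi_k$ be the probability that this walk returns to $\cH$, and does so for the first time at $(-k,0)$. For the simple random walk, these probabilities have an algebraic generating function~\cite{BS}.

\begin{Theorem}[Hitting distribution]
The series $\sum_{k\ge0}\pi_kz^k$ is algebraic if $A$ does not leap, and is not D-finite if $A$ leaps.
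\end{Theorem}
\Proof This series is $1-U(1/z;1)$. The first case follows from Theorem~\ref{main} on letting $t\to1$. Assume that $A$ leaps. Then $t_c\ge1$. If $t_c>1$, Theorem~\ref{main} applies again, since $U=S_0/B$.

There remains the case $t_c=1$, which is that of a centered walk. Normalize as in Section~\ref{normal}. By~\eqref{local}, $|\log B(z,t)|\le C+\big|\log|z-1|\big|$ on the unit circle, uniformly for $t\le1$ close to $1$. Hence~\eqref{cauchy} still holds at $t=1$. So $S_0(x;1)$ and $U(x;1)$ extend across the unit circle away from $x=1$, and satisfy $S_0=BU$ there.

Near $x=1$, the function $B(x,1)$ is given by~\eqref{local}, with $s=-\ii w$ on the upper arc of the circle and $s=\ii w$ on the lower arc. Both expressions of $B$ are meromorphic at $x=1$. One clockwise turn around this point therefore multiplies $S_0$ by their ratio,
\[
-\exp\big(-2\ii w f_1(w,0)\big).
\]
This function is single-valued, and it is not constant because $\gamma>0$. As in Section~\ref{twoloops}, the continuations of $S_0$ span a space of infinite dimension. Hence neither $S_0(x;1)$ nor $U(x;1)$ is D-finite.\cqfd

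\begin{thebibliography}{9}

\bibitem{BM} M. Bousquet-M\'elou, Walks on the slit plane: other approaches, {\em Adv. in Appl. Math.} {\bf 27} (2001) 243--288; arXiv:math/0104111.

\bibitem{BS} M. Bousquet-M\'elou and G. Schaeffer, Walks on the slit plane, {\em Probab. Theory Related Fields} {\bf 124} (2002) 305--344; arXiv:math/0012230.

\bibitem{L} L. Lipshitz, The diagonal of a D-finite power series is D-finite, {\em J. Algebra} {\bf 113} (1988) 373--378.

\bibitem{PRY} F. Pakovich, N. Roytvarf and Y. Yomdin, Cauchy-type integrals of algebraic functions, {\em Israel J. Math.} {\bf 144} (2004) 221--291; arXiv:math/0312353.

\bibitem{R} M. Rubey, Transcendence of generating functions of walks on the slit plane, in {\em Mathematics and Computer Science III}, Birkh\"auser, 2004; arXiv:math/0405188.

\bibitem{U} K. Uchiyama, One dimensional lattice random walks with absorption at a point/on a half line, {\em J. Math. Soc. Japan} {\bf 63} (2011) 675--713; arXiv:1103.5882.

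\end{thebibliography}
\end{document}
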